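\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zz}{\langle z\rangle}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lema}[defi]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Boundary Regularity with Dominating Drift]{Optimal Boundary Regularity for Integro-Differential Equations with Dominating Drift Terms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for the fractional Laplacian of order $\alpha<1$ with a first-order term of Bellman--Isaacs type, whose solution may fail to attain the boundary datum. For $\alpha>1/2$, with no condition on the direction of the drifts, we prove that the solution is H\"older continuous up to the boundary with exponent $\min\{\alpha/2,1-\alpha\}$. We also show that it differs from the datum by at most $Ca_+^{\alpha/(2-2\alpha)}$, where $a$ is the inward normal speed. Both exponents are optimal, and for positive solutions we obtain explicit two-sided estimates in the whole domain. For $\alpha<1/2$ and a linear equation in a domain that is strictly convex along the flow, the two optimal exponents are $1/2$ and $1$.
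\end{abstract}

\maketitle

\section{Introduction.}

Fix a bounded $C^2$ domain $\Omega\subset\R^n$, $n\geq2$, and numbers $\alpha\in(0,1)$, $\lambda\geq0$. This paper describes the behavior near $\partial\Omega$ of the solution of
\begin{equation}\label{eq}
\lambda u-\I[u]+H(x,Du)=0\quad\mbox{in }\Omega,\qquad u=\varphi\quad\mbox{in }\Omega^c.
\end{equation}
Here $-\I=(-\Delta)^{\alpha/2}$, that is,
$$
\I[u](x)=\int_{\R^n}[u(x+z)-u(x)]\,\nu(dz),\qquad \nu(dz)=C_{n,\alpha}|z|^{-n-\alpha}dz,
$$
and $H$ has the \textsl{Bellman--Isaacs form}
\begin{equation}\label{Ham}
H(x,p)=\sup_i\inf_{i'}\{-b_{ii'}(x)\cdot p-f_{ii'}(x)\}
\end{equation}
with arbitrary index sets. When $H=-b\cdot p-1$, $\lambda=0$ and $\varphi=0$, the solution is the mean exit time from $\Omega$ of the process $dX_t=b(X_t)dt+dZ_t$, where $Z$ is isotropic and $\alpha$-stable.

Since $\alpha<1$, the gradient term is the leading one, and it can keep $u$ away from $\varphi$ on $\partial\Omega$. An example was given by Barles, Chasseigne and Imbert~\cite{BCI}. Topp~\cite{Topp} proved that the problem is nevertheless well posed in $C(\bar\Omega)$, for Bellman Hamiltonians and general kernels, if the boundary condition is read in the viscosity sense. His hypothesis is that along each component of $\partial\Omega$ the drifts keep one configuration: all strictly inward, none strictly inward, or some of each kind. This excludes a constant drift in a ball. Related well-posedness results are in~\cite{BT},~\cite{BS}. These works leave open the two questions answered here: how regular is the solution up to the boundary, and how large is the loss of the boundary condition?

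When the drift does not dominate there is no loss, and the boundary behavior is well understood. Without drift, Ros-Oton and Serra~\cite{RS} proved the optimal $C^{\alpha/2}$ regularity; see~\cite{GR} for more general operators. For $\alpha>1$ a drift does not change the boundary decay~\cite{BJ},~\cite{CKS}, and for $\alpha=1$ the exponent depends on its normal component~\cite{FR}. For $\alpha<1$ the closest work we know is that of Zhang and Zhao~\cite{ZZ} on linear parabolic equations. For $\alpha\geq1/2$ they allow any direction of the drift. They prove continuity at outflow and tangency points, linear decay at outflow points, and decay with an unspecified exponent in the interior of the tangency set. They give no rate at the edge of that set and no regularity at inflow points.

For the model problem $(-\Delta)^{\alpha/2}u-\partial_1u=1$ in the unit ball with $\varphi=0$, the inward normal speed is $a=-x_1$ and our results read as follows.
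$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\mbox{order}&\mbox{best H\"older exponent in }\bar\Omega&\mbox{size of }u\mbox{ on }\partial\Omega\\ \hline
0<\alpha<1/2&1/2&a_+\\
1/2<\alpha\leq2/3&\alpha/2&a_+^{\alpha/(2-2\alpha)}\\
2/3\leq\alpha<1&1-\alpha&a_+^{\alpha/(2-2\alpha)}
\end{array}
$$
The estimates behind the last two rows hold in every $C^2$ domain and for every Hamiltonian~\eqref{Ham} with Lipschitz coefficients.

The scales can be guessed from the process. Jumps cover a distance $t$ in time $t^\alpha$, so they balance a normal speed $a$ at the distance $\ell=|a|^{1/(1-\alpha)}$ from the boundary. During the time $\ell^\alpha$, tangential transport changes $a$ by $O(\ell^\alpha)$. This is small compared with $|a|=\ell^{1-\alpha}$ precisely when $\alpha>1/2$.

The usual route to global regularity combines a barrier with rescaled interior estimates. It is not available here, because the drift blows up under rescaling and the boundary values of $u$ are unknown. We compare instead the increments of $u$ in the normal direction with the integral of a \textsl{slope function}, which is a supersolution of the differentiated one-dimensional equation. The slope function is kept much larger than the tangential gradient, so that $H$ acts on it almost as a linear drift. This is why neither convexity nor coercivity is needed.

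\medskip
\noindent
{\bf Organization of the Paper.} The results are stated in section~\ref{results} and the notion of solution in section~\ref{notation}. Section~\ref{technical} reduces the nonlocal computations to one dimension. Pointwise bounds are proved in section~\ref{boundary}, and the slope function is built in section~\ref{slope}. Section~\ref{proofs} contains the proofs of the theorems, and section~\ref{remarks} discusses their range of validity.

\section{Assumptions and Main Results.}\label{results}

Our standing assumption is
\begin{equation}\tag{{\bf L}}\label{L}
b_{ii'},f_{ii'}\ \mbox{are uniformly bounded in }W^{1,\infty}(\R^n),\qquad\varphi\in C^2_b(\R^n).
\end{equation}
We fix $d\in C^2_b(\R^n)$ and $\delta_0>0$ such that $\Omega=\{d>0\}$, $|d|\leq1$, $|Dd|\leq1$, and $d$ is the signed distance to $\partial\Omega$ on $\{|d|\leq2\delta_0\}$. Let $\HH$ be the Hamiltonian~\eqref{Ham} with $f_{ii'}=0$. The two \textsl{normal speeds} are the bounded Lipschitz functions
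$$
a_1(x)=-\HH(x,Dd(x)),\qquad a_2(x)=\HH(x,-Dd(x)).
$$
For a linear equation both equal $b\cdot Dd$. For a Bellman equation they are the infimum and the supremum of $b_i\cdot Dd$. For $a\in\R$ and $t\geq0$ we set
$$
\ell(a)=|a|^{1/(1-\alpha)},\qquad\Phi(a,t)=\frac{t+\ell(a_+)}{(t+\ell(a))^{1-\alpha/2}},\qquad\Phi(0,0)=0,
$$
and we introduce the exponents
$$
\gamma=\min\Big\{\frac\alpha2,1-\alpha\Big\},\qquad\theta=\frac\gamma{1-\alpha}=\min\Big\{\frac\alpha{2-2\alpha},1\Big\}.
$$

\begin{teo}\label{teo1}
Assume~\eqref{L} and $1/2<\alpha<1$. Let $u$ and $v$ be a bounded viscosity subsolution and a bounded viscosity supersolution of~\eqref{eq}. Then
\begin{equation}\label{main}
u(x)-v(y)\leq C\big(|d(x)-d(y)|^\gamma+|x-y|^\theta\big)\quad\mbox{for all }x,y\in\Omega,
\end{equation}
where $C$ depends only on the data, $\|u\|_\infty$ and $\|v\|_\infty$. Consequently~\eqref{eq} has a unique solution, it belongs to $C^{0,\gamma}(\bar\Omega)$, and its trace belongs to $C^{0,\theta}(\partial\Omega)$.
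\end{teo}

The second result identifies the boundary profile. Lower bounds are stated under the positivity condition
\begin{equation}\tag{{\bf P}}\label{P}
\varph\i=0,\qquad f_{ii'}\geq0,\qquad u\not\equiv0.
\end{equation}

\begin{teo}\label{teo2}
Assume~\eqref{L} and $1/2<\alpha<1$. The solution of~\eqref{eq} satisfies
$$
-C\,\Phi(a_2,d)\leq u-\varphi\leq C\,\Phi(a_1,d)\quad\mbox{in }\bar\Omega.
$$
If~\eqref{P} holds, then also $u\geq c\,\Phi(a_1,d)$ for some $c>0$. In that case $u$ is comparable to $(a_1)_+^{\alpha/(2-2\alpha)}$ on $\partial\Omega$.
\end{teo}

\begin{cor}\label{cor}
In the setting of Theorem~\ref{teo2}:

\noindent
$(i)$ If $u\neq\varphi$ at some point of $\partial\Omega$, then $u\notin C^{0,\beta}(\bar\Omega)$ for any $\beta>1-\alpha$.

\noindent
$(ii)$ If~\eqref{P} holds and $a_1$ vanishes at some point of $\partial\Omega$, then $u\notin C^{0,\beta}(\bar\Omega)$ for any $\beta>\alpha/2$.
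\end{cor}

For a constant nonzero drift with $f=1$ and $\varphi=0$, both situations occur in every domain. Thus $\gamma$ is optimal in every domain. In a ball, Theorem~\ref{teo2} shows that $\theta$ is optimal too when $\theta<1$.

For $\alpha<1/2$ a geometric condition is needed; see section~\ref{remarks}. The following one holds, for instance, for a constant nonzero drift in a uniformly convex domain.

\begin{teo}\label{teo3}
Assume~\eqref{L}, $0<\alpha<1/2$ and $H=-b\cdot p-f$, with $b$, $\partial\Omega$ and $d$ smooth. Put $a=b\cdot Dd$ and assume
\begin{equation}\tag{{\bf G}}\label{G}
b\cdot Da<0\quad\mbox{on }\mathcal G=\partial\Omega\cap\{a=0\}.
\end{equation}
Then~\eqref{eq} has a unique solution $u$, it belongs to $C^{0,1/2}(\bar\Omega)$, and
$$
|u-\varphi|\leq C\big(a+\sqrt{a^2+d}\big).
$$
If~\eqref{P} holds, then $u\geq c(a+\sqrt{a^2+d})$, so that the exponent $1/2$ is optimal when $\mathcal G\neq\emptyset$.
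\end{teo}

\section{Notation and Notion of Solution.}\label{notation}

\subsection{Basic Notation.}
We write $\xi_\pm=\max\{\pm\xi,0\}$ and $\zz=\min\{|z|,1\}$. The letters $c,C$ denote positive constants that may depend on the data and on the sub and supersolution at hand. When $a$ is used as a real parameter, it ranges in a bounded interval containing the values of $a_1$ and $a_2$. We denote by $\partial\psi$ the Clarke gradient of a Lipschitz function, and use its rules for sums, maxima and compositions~\cite{Clarke}.

By~\eqref{L} and homogeneity,
\begin{equation}\label{H1}
\begin{gathered}
|H(x,p)-H(y,p')|\leq C|p-p'|+C|x-y|(1+|p|),\\
|H-\HH|\leq C,\qquad\HH(x,\xi Dd(x))=-a_1(x)\xi_++a_2(x)\xi_-.
\end{gathered}
\end{equation}
We need one more property. For $\xi>0$ we have $H(y,\xi Dd(y)+p_0)=\xi G(1/\xi)$, where by~\eqref{Ham} the function $G$ has Lipschitz constant $C(1+|p_0|)$ and $G(0)=-a_1(y)$. Hence
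\begin{equation}\label{H2}
\frac{d}{d\xi}H(y,\xi Dd(y)+p_0)\leq-a_1(y)+C\,\frac{1+|p_0|}\xi\quad\mbox{for a.e. }\xi>0.
\end{equation}
The same properties hold for $-H(x,-p)$, with $a_1$ and $a_2$ exchanged. The words ``by symmetry'' refer to this change of Hamiltonian, together with $(u,v)\mapsto(-v,-u)$.

\subsection{Notion of Solution.}
We use the generalized boundary condition of~\cite{BCI},~\cite{Topp}.

\begin{defi}
A bounded upper semicontinuous function $u:\R^n\to\R$, equal to $\varphi$ outside $\bar\Omega$, is a subsolution of~\eqref{eq} if
\begin{multline*}
\lambda u(x)+H(x,D\psi(x))\\
\leq\int_{B_\epsilon}[\psi(x+z)-\psi(x)]\nu(dz)+\int_{B_\epsilon^c}[u(x+z)-u(x)]\nu(dz)
\end{multline*}
whenever $\psi\in C^2$, $x$ maximizes $u-\psi$ in $B_\epsilon(x)$, and either $x\in\Omega$, or $x\in\partial\Omega$ and $u(x)>\varphi(x)$. Supersolutions are defined symmetrically. A function in $C(\bar\Omega)$ is a solution if the upper and lower semicontinuous envelopes of its extension by $\varphi$ are respectively a subsolution and a supersolution.
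\end{defi}

Subtracting $\varphi$ replaces $f_{ii'}$ by the Lipschitz function $f_{ii'}-\lambda\varphi+\I[\varphi]+b_{ii'}\cdot D\varphi$. \textsl{From now on $\varphi=0$}, $u$ is a subsolution and $v$ is a supersolution. Let $\tilde u$ and $\tilde v$ be the upper and lower semicontinuous envelopes in $\bar\Omega$ of $u|_\Omega$ and $v|_\Omega$, respectively.

\begin{lema}\label{test}
$(i)$ If $u-\psi$ has a local maximum at $x\in\Omega$ and $\psi$ is Lipschitz near $x$, then $\lambda u(x)+H(x,p)\leq\I[u](x)$ for some $p\in\partial\psi(x)$.

\noindent
$(ii)$ If $u(x)-v(y)-\phi(x,y)$ has a local maximum at $(x,y)\in\Omega^2$ and $\phi$ is Lipschitz near that point, then for some $(p,-p')\in\partial\phi(x,y)$
\begin{equation}\label{two}
\lambda(u(x)-v(y))\leq H(y,p')-H(x,p)+\int\mathcal D(z)\,\nu(dz),
\end{equation}
where $\mathcal D(z)=u(x+z)-v(y+z)-u(x)+v(y)$.

\noindent
$(iii)$ We have $u=\max\{\tilde u,0\}$ on $\partial\Omega$. If $x\in\partial\Omega$, $\tilde u(x)>0$ and $\psi$ is Lipschitz in $\bar\Omega$ near $x$, then $x$ is not a local maximum point of $\tilde u-\psi$ in $\bar\Omega$.

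The statements symmetric to $(i)$ and $(iii)$ hold for $v$.
\end{lema}

\noindent
{\bf Proof:} For $(i)$, mollify $\psi$ and add $|\cdot-x|^2$. The resulting functions touch $u$ from above, up to constants, at points $x_l\to x$ with $u(x_l)\to u(x)$. Their gradients are uniformly bounded near $x$, and those at $x_l$ accumulate in $\partial\psi(x)$. In the viscosity inequality the integral over $B_\epsilon$ is at most $C\epsilon^{1-\alpha}$. Let $l\to\infty$ by Fatou's lemma, and then $\epsilon\to0$, using $u(x+z)-u(x)\leq C\zz$. The proof of $(ii)$ is the same.

This argument also applies at $x\in\partial\Omega$ if $u(x)>0$. There it would give $\I[u](x)>-\infty$, which is false because $\nu(\bar\Omega^c-x)=\infty$. So no Lipschitz function touches $u$ from above at such a point. If $u(x)>\max\{\tilde u(x),0\}$ at some $x\in\partial\Omega$, then for large $N$ a maximum point of $u-N|\cdot-x|^2$ would be such a contact point. Both assertions in $(iii)$ follow. \qed

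\medskip
In the sequel, when working in $\bar\Omega$ we write $u,v$ for $\tilde u,\tilde v$.

\section{Preliminary Technical Results.}\label{technical}

For functions on $\R$ define $\J[g](t)=\int_\R[g(w)-g(t)]\,|w-t|^{-1-\alpha}dw$. If $-1<\beta<\alpha$, $m\geq0$ and $t>0$, scaling gives
\begin{equation}\label{power}
\J[(w+m)^\beta\one_{w>0}](t)=\mathsf c(\beta)(t+m)^{\beta-\alpha}-\int_{-m}^0\frac{(w+m)^\beta}{(t-w)^{1+\alpha}}\,dw.
\end{equation}
The function $\mathsf c$ is strictly convex. It vanishes at $\alpha/2$ (see~\cite{RS}) and hence, by differentiation in $t$, at $\alpha/2-1$. So it is negative between these two values and positive outside them.

Fix a small $h_0\leq\delta_0/4$. For $x,y\in\Omega$ with $|x-y|\leq h_0$ and $\tau\in[0,1]$, set
$$
\rho_\tau(z)=\tau d(x+z)+(1-\tau)d(y+z).
$$
Then $1/2\leq|D\rho_\tau|\leq1$ where $|\rho_\tau|\leq\delta_0$. The next lemma is proved in the Appendix.

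\begin{lema}\label{proj}
Let $\rho=\rho_\tau$, $t=\rho(0)\leq\delta_0/2$ and $\alpha<\mu\leq1$. Then $\nu(\{|\rho|\geq\delta_0\})\leq C$. On $(-\delta_0,\delta_0)$, the images under $\rho$ of the measures $\nu$ and $\zz^\mu\nu$ have densities
$$
k|w-t|^{-1-\alpha}+O(|w-t|^{-\alpha})\quad\mbox{and}\quad O(|w-t|^{\mu-1-\alpha}),
$$
respectively. The bounds are uniform, and $k=k(\rho)$ lies in a fixed compact subinterval of $(0,\infty)$.
\end{lema}

The letter $k$ will always denote a number in this interval. For $0\leq\beta<1$, splitting the integral at $t/2$ shows that $\int_0^1w^{-\beta}|w-t|^{\mu-1-\alpha}dw\leq Ct^{-\beta}$. Therefore
\begin{equation}\label{weight}
\int_{\{\rho>0\}}\zz^\mu\rho(z)^{-\beta}\,\nu(dz)\leq Ct^{-\beta}.
\end{equation}

\begin{lema}\label{freeze}
Let $\rho,t,\mu,\beta$ be as above and $a=a_1(y)$. Let $g(\cdot,w)$ vanish for $w\leq0$, with $g$ of class $C^1$ in $w>0$. Assume that
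\begin{align*}
|g(a,w)|&\leq N(w^{-\beta}+w^{3\alpha/4})&&\mbox{for }w>0,\\
|g(a',w)-g(a,w)|&\leq N|a'-a|^\mu w^{-\beta}&&\mbox{for }0<w\leq1\mbox{ and all }a'.
\end{align*}
Then
$$
\Big|\int[g(a_1(y+z),\rho(z))-g(a,t)]\,\nu(dz)-k\J[g(a,\cdot)](t)\Big|\leq CNt^{-\beta}.
$$
\end{lema}

\noindent
{\bf Proof:} By~\eqref{weight}, replacing $a_1(y+z)$ by $a$ costs $CNt^{-\beta}$. By Lemma~\ref{proj}, the remaining difference is at most $C\int_{-\delta_0}^{\delta_0}(|g(a,w)|+|g(a,t)|)|w-t|^{-\alpha}dw$, plus the contributions of $\{|\rho|\geq\delta_0\}$ and $\{|w|\geq\delta_0\}$. Each of these is at most $CNt^{-\beta}$. \qed

\medskip
We also have to measure the jumps that take exactly one of the two points out of $\Omega$. Write $h=x-y$, assume $t=d(y)\leq s=d(x)$, and set
$$
\M_+=\{z:d(y+z)<0<d(x+z)\},\quad\M_-=\{z:d(x+z)<0<d(y+z)\}.
$$
The function $\Delta(z)=d(x+z)-d(y+z)$ satisfies
\begin{equation}\label{Delta}
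|\Delta|\leq|h|,\qquad\Delta_+\leq s-t+C|h|\zz,\qquad\Delta_-\leq C|h|\zz.
\end{equation}

\begin{lema}\label{cross}
With this notation,
$$
\nu(\M_+)\leq C\int_t^s\frac{dw}{w^{1+\alpha}}+C|h|t^{-\alpha},\qquad\nu(\M_-)+\int_{\M_+}\zz\,d\nu\leq C|h|t^{-\alpha}.
$$
\end{lema}

\noindent
{\bf Proof:} The sets $\M_\pm$ lie outside $B_{ct}$ and have Lebesgue measure at most $C|h|$, which settles the case $t\geq\delta_0/4$. Otherwise, since $\partial_\tau\rho_\tau=\Delta$,
$$
\one_{\M_\pm}(z)\leq\liminf_{\epsilon\to0}\frac{\Delta_\pm(z)}\epsilon\int_0^1\one_{\{-\epsilon<\rho_\tau(z)<0\}}\,d\tau.
$$
We conclude by Fatou's lemma,~\eqref{Delta}, and Lemma~\ref{proj} near $w=0$. \qed

\section{Pointwise Behavior at the Boundary.}\label{boundary}

In this section and the next, $1/2<\alpha<1$. For a large constant $M$ and a parameter $r\in(0,1]$ we put
$$
m=m(a)=M(\ell(a)+r),\qquad w_m=w+m.
$$
All constants will be independent of $r$. Note that
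\begin{equation}\label{m}
|a|\leq M^{\alpha-1}m^{1-\alpha},\qquad|m'(a)|\leq C(M)\,m^\alpha.
\end{equation}
Since $\alpha>1/2$, we can fix $\varkappa\in(0,\alpha/4]$ with $\alpha/2-\varkappa>\beta_0:=(1-3\alpha/2)_+$. For the same reason, if $a=a_1(x)\neq0$ and $\ell=\ell(a)$, then
\begin{equation}\label{R}
|a_1-a|\leq|a|/2\quad\mbox{in }\bar B_R(x),\qquad R=c\,\ell^\alpha.
\end{equation}

\subsection{Upper Bound.}

\begin{prop}\label{upper}
We have $u\leq C\Phi(a_1,d)$ and $v\geq-C\Phi(a_2,d)$ in $\bar\Omega$.
\end{prop}

\noindent
{\bf Proof:} By symmetry we consider only $u$.

\smallskip
\noindent
\textsl{Step 1.} Let $g=0$ for $w\leq0$, and for $w>0$ let
$$
g(a,w)=w_m^{\alpha/2}+m^{1-\alpha}w_m^{3\alpha/2-1}-\eta\,w_m^{\alpha/2+\varkappa}.
$$
Choose $\eta=\eta(M)$ so small that the right-hand side is at least $w_m^{\alpha/2}/2$ for $-m<w\leq1$, and $0\leq\partial_wg\leq w_m^{\alpha/2-1}$ on $(0,1]$. By~\eqref{power}, with $c$ depending only on $\alpha$,
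$$
\J[g](w)\leq-c\big(m^{1-\alpha}w_m^{\alpha/2-1}+\eta\,w_m^{\varkappa-\alpha/2}+m^{\alpha/2}w^{-\alpha}\one_{w\leq m}\big).
$$
By~\eqref{m}, for large $M$ the first term absorbs the drift, and on $(0,1]$
$$
k\J[g]+a\,\partial_wg\leq-cw^{\varkappa-\alpha/2},\qquad|\partial_ag|\leq Cw_m^{3\alpha/2-1}\leq Cw^{-\beta_0}.
$$
The function $\Psi=g(a_1,d)$ is Lipschitz in $\Omega$, and we extend it to $\partial\Omega$ from inside. Given $\delta>0$, take $N\geq1$ independent of $r$ with $N\Psi\geq u$ on $\{d\geq\delta\}$. Suppose $u-N\Psi$ has a positive maximum in $\bar\Omega$, at $x$. By Lemma~\ref{test}$(iii)$, $t=d(x)\in(0,\delta)$. As $\I[u](x)\leq N\I[\Psi](x)$, Lemmas~\ref{test}$(i)$ and~\ref{freeze} and~\eqref{H1} give
$$
0\leq N(-ct^{\varkappa-\alpha/2}+Ct^{-\beta_0})+C.
$$
This is false if $\delta$ is small, independently of $N$. Letting $r\to0$,
\begin{equation}\label{up1}
u\leq C(d+\ell(a_1))^{\alpha/2}.
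\end{equation}

\noindent
\textsl{Step 2.} It remains to treat the points $x\in\Omega$ where $a=a_1(x)<0$ and $d(x)\leq\tau\ell$, with $\ell=\ell(a)$ and $\tau$ a small constant. Let $U=\bar\Omega\cap\bar B_R(x)\cap\{d\leq\tau\ell\}$. By~\eqref{R} and~\eqref{up1}, $u(x'+z)\leq C_1(\ell+|z|)^{\alpha/2}$ for $x'\in U$ and all $z$. Set
$$
\psi=2C_1\ell^{\alpha/2}\Big(\frac d{\tau\ell}+\frac{|\cdot-x|}R\Big).
$$
Suppose $u-\psi$ has a positive maximum in $U$, at $x'$. Since $\psi\geq2C_1\ell^{\alpha/2}$ in $\bar\Omega\setminus U$, this is also the maximum in $\bar\Omega\cap B_{\tau\ell}(x')$, and so $x'\in\Omega$. Splitting the integral at $|z|=\tau\ell$ gives $\I[u](x')\leq C\tau^{-\alpha}\ell^{-\alpha/2}$. On the other hand, $H(x',p)\geq(c/\tau-C)\ell^{-\alpha/2}$ for every $p\in\partial\psi(x')$. For small $\tau$ this contradicts Lemma~\ref{test}$(i)$. Hence $u(x)\leq\psi(x)=C\ell^{\alpha/2-1}d(x)$, as required. \qed

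\subsection{Lower Bound.}
Let $F$ be concave and nondecreasing on $[0,\infty)$ and zero on $(-\infty,0]$. At a point of $\Omega$, the increments of $F(d/\ell)$ are at least $-F(d/\ell)\min\{1,|z|/d\}$. Thus
\begin{equation}\label{conc}
\I[F(d/\ell)]\geq-C\ell^{-\alpha}F(\xi)\xi^{-\alpha},\qquad\xi=d/\ell.
\end{equation}
At inflow points we use $F_\epsilon(\xi)=\min\{\xi/\epsilon,\ \tau+\xi^{1-\alpha},\ 2\tau\}$. Distinguishing whether $\xi^{1-\alpha}<\tau$ or not, we see that every $F'\in\partial F_\epsilon(\xi)$ satisfies
\begin{equation}\label{F}
F'\geq\frac{1-\alpha}{2\tau}F_\epsilon(\xi)\xi^{-\alpha}-C(\tau),\quad\mbox{uniformly in }\epsilon.
\end{equation}

\begin{prop}\label{hopf}
Let $v\geq0$ be a supersolution for the Hamiltonian $\HH$, not identically zero in $\Omega$. Then $v\geq c\,\Phi(a_1,d)$ in $\Omega$.
\end{prop}

\noindent
{\bf Proof:} At an interior zero of $v$ we would have $0\geq\I[v]>0$. So $v>0$ in $\Omega$.

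\smallskip
\noindent
\textsl{Step 1.} Let $g(a,w)=w^{\alpha/2}(1+w^\varkappa-M|a|w^{\alpha-1})\one_{w>0}$ and $\Psi=g(a_1,d)$. Where $g>0$ and $w\leq1$ we have $0\leq\partial_wg\leq Cw^{\alpha/2-1}$, with $C$ independent of $M$. There, by~\eqref{power} and for large $M$,
$$
k\J[g]+a\,\partial_wg\geq cw^{\varkappa-\alpha/2}+(cM-C)|a|w^{\alpha/2-1}\geq cw^{\varkappa-\alpha/2}.
$$
Given $\delta$, take $\eta>0$ with $\eta\Psi\leq v$ on $\{d\geq\delta\}$. Since $\Psi\leq2d^{\alpha/2}$ in $\Omega$, a negative infimum of $v-\eta\Psi$ would be attained at a point where $t=d\in(0,\delta)$ and $\Psi>0$. Lemmas~\ref{test} and~\ref{freeze} would then give $ct^{\varkappa-\alpha/2}\leq Ct^{-\beta_0}$, which is false for small $\delta$. Hence, for some constant $M'$,
\begin{equation}\label{low1}
v\geq c\,d^{\alpha/2}\quad\mbox{where }d\geq M'\ell(a_1).
\end{equation}

\noindent
\textsl{Step 2.} Fix $x\in\Omega$ with $d(x)<M'\ell$, where $a=a_1(x)$ and $\ell=\ell(a)$. Let $F(\xi)=\min\{\xi_+,1\}$ if $a<0$, and $F=F_\epsilon$ if $a>0$. With $R$ as in~\eqref{R}, set
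$$
\psi=\eta\,\ell^{\alpha/2}\big(F(d/\ell)-\min\{|\cdot-x|/R,1\}\big).
$$
By~\eqref{conc}, for $x'\in\Omega\cap B_R(x)$, $\xi=d(x')/\ell$ and $p\in\partial\psi(x')$, there is $F'\in\partial F(\xi)$ such that
\begin{align*}
\I[\psi](x')-\HH(x',p)-\lambda\psi(x')&\geq\eta\,\ell^{-\alpha/2}\Big(\frac{a_1(x')}{|a|}F'-CF(\xi)\xi^{-\alpha}-C\Big)\\
&\geq-C\eta\,\ell^{-\alpha/2}.
\end{align*}
The last inequality is clear for $a<0$. For $a>0$ it follows from~\eqref{F}, after fixing $\tau$ small.

Suppose $v-\psi$ has a negative minimum, at $x'$. Then $x'\in\Omega\cap B_R(x)$, and $d(x')\leq C\ell$ by~\eqref{low1} if $\eta$ is small. There is a ball of radius $c\ell$, within distance $C\ell$ of $x'$, on which $v\geq c\ell^{\alpha/2}$. Indeed, if $\ell$ is small, move from $x'$ along the inner normal by a large multiple of $\ell$. This changes $a_1$ by $O(\ell)=o(|a|)$, so~\eqref{low1} applies. If $\ell$ is not small, use a fixed interior ball.

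It follows that $\I[v-\psi](x')\geq c\ell^{-\alpha/2}$ for small $\eta$. Lemma~\ref{test} now gives $c\leq C\eta$, which is false for $\eta$ small, independently of $x$ and $\epsilon$. Thus $v(x)\geq\eta\ell^{\alpha/2}F(d(x)/\ell)$, and we conclude by letting $\epsilon\to0$. \qed

\section{The Slope Function.}\label{slope}

Put $P=r^{\gamma-1+\alpha}\geq1$. By the definition of $\gamma$,
\begin{equation}\label{Pprop}
\xi^{3\alpha/2-1}\leq CP\ \mbox{ for }r\leq\xi\leq C,\qquad\xi^\theta\leq r^\gamma+P\xi\ \mbox{ for }\xi\geq0.
\end{equation}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. With $\ell=\ell(a)$, the function $j(a)=\chi(ar^{\alpha-1})\ell^{\alpha/2}$ measures the possible loss of the boundary condition, up to $Cr^\gamma$. Where $j\neq0$ we have $a>0$ and $r\leq\ell$, so that $m$ is comparable to $\ell$. For $w>0$ define
\begin{gather*}
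q_0=w_m^{\alpha/2-1}-\eta_0\,m^{1-\alpha}w_m^{3\alpha/2-2},\qquad q_2=w_m^{\alpha-1},\\
q_1=\frac{j(a)}\ell\,Q\Big(\frac w\ell\Big),\qquad Q(\xi)=\xi^{-\alpha}(1+\xi)^{-2}.
\end{gather*}
Here $\eta_0=0$ if $\alpha\leq2/3$, and $\eta_0=\eta_0(\alpha)>0$ is small otherwise. These functions are nonnegative and nonincreasing in $w$, and we extend them by zero to $w\leq0$. For large constants $B\geq A\geq1$ the slope function and its majorant are
$$
q(a,w)=A^2q_0+Aq_1+ABPq_2,\qquad\bar q(w)=(A^2Pw^{-\alpha}+ABPw^{\alpha-1})\one_{w>0}.
$$
The term $q_0$ is the normal derivative of the profile. The term $q_1$ compensates the jump of the solution across an inflow boundary, and $q_2$ absorbs the tangential gradient. Below, $c$ and $C$ do not depend on $A$, $B$ or $r$, and $q'=\partial_wq$.

Differentiating, and using~\eqref{m} and~\eqref{Pprop}, we obtain for $0<w\leq1$
\begin{equation}\label{qb}
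q\leq C\bar q,\qquad|\partial_aq|\leq C\bar q\,w_m^{\alpha-1},\qquad|j'(a)|\leq CP.
\end{equation}

\begin{lema}\label{qfreeze}
Let $\rho$ and $t$ be as in Lemma~\ref{proj}, and $a=a_1(y)$. Then
$$
\int[q(a_1(y+z),\rho(z))-q(a,t)]\,\nu(dz)\leq k\J[q(a,\cdot)](t)+C\bar q(t)(t+m)^{\alpha-1}.
$$
\end{lema}

\noindent
{\bf Proof:} By~\eqref{m}, $w_m^{1-\alpha}$ is uniformly Lipschitz in $a$. Hence~\eqref{qb} gives
$$
|q(a',w)-q(a,w)|\leq C\bar q(w)\min\{1,|a'-a|(w+m(a))^{\alpha-1}\},
$$
and the same bound holds for $A^2q_0+Aq_1$ and for $ABPq_2$ with the corresponding term of $\bar q$. We apply Lemma~\ref{freeze} to these two functions. If $m\geq t$, we bound the minimum by $|a'-a|m^{\alpha-1}$. If $m<t$, we bound it by $|a'-a|^\mu w^{\mu(\alpha-1)}$ with a fixed $\mu\in(\alpha,1)$; this is admissible because $\alpha+\mu(1-\alpha)<1$. \qed

\begin{prop}\label{qsuper}
One can fix $M$ so that the following holds. Given $C_0\geq1$, if $A$, $B/A$ and $1/w$ are large enough, independently of $a$, $k$ and $r$, then
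$$
k\J[q]+aq'+C_0\Big(BP\frac{|q'|}q+\bar q\,w_m^{\alpha-1}+j(a)w^{-1-\alpha}\Big)\leq0.
$$
\end{prop}

\noindent
{\bf Proof:} Let $\sigma=w^{-\alpha}w_m^{\alpha-1}\geq1/w_m$. We first show that, for large $M$,
\begin{align}
k\J[q_0]+aq_0'&\leq-c\,m^{\alpha/2}w_m^{-1-\alpha},\label{q0}\\
k\J[q_1]+\tfrac a2q_1'&\leq-c\,jw^{-1-\alpha}+Cm^{\alpha/2}w_m^{-1-\alpha},\label{q1}\\
k\J[q_2]+aq_2'&\leq-c\,\sigma.\label{q2}
\end{align}

For $q_2$ we have $\mathsf c(\alpha-1)<0$, and the integral in~\eqref{power} is at least $cm^{\alpha-1}w^{-\alpha}$ when $w\leq m$. So $\J[q_2]\leq-c\sigma$ with $c=c(\alpha)$. Since $|aq_2'|\leq M^{\alpha-1}/w_m$, we get~\eqref{q2}.

The expression defining $q_0$ is at least $m^{\alpha/2-1}/2$ on $(-m/2,0)$, and its negative part on $(-m,-m/2)$ has integral at most $C\eta_0m^{\alpha/2}$. Hence the integrals in~\eqref{power} contribute at most $-cm^{\alpha/2}w_m^{-1-\alpha}$ to $\J[q_0]$. If $\alpha>2/3$, then $\mathsf c(3\alpha/2-2)>0$ and there is a further contribution $-cm^{1-\alpha}w_m^{\alpha/2-2}$. In both cases, with constants depending only on $\alpha$,
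$$
\J[q_0]\leq-c\Big(\frac m{w_m}\Big)^\gamma w_m^{-1-\alpha/2},\qquad|aq_0'|\leq CM^{\alpha-1}\Big(\frac m{w_m}\Big)^{1-\alpha}w_m^{-1-\alpha/2}.
$$
This gives~\eqref{q0}, and $M$ is now fixed.

Splitting the integral at distance $\xi/2$ from $\xi$, we find $\J[Q](\xi)\leq C\xi^{-2\alpha}$ for $\xi\leq1$ and $\J[Q](\xi)\leq C\xi^{-1-\alpha}$ for $\xi\geq1$. Also $Q'<0$, and $Q'\leq-c\xi^{-1-\alpha}$ for $\xi\leq1$. Because $2\alpha<1+\alpha$,
$$
k\J[Q]+Q'/2\leq-c\,\xi^{-1-\alpha}+C(1+\xi)^{-1-\alpha}.
$$
As $a=\ell^{1-\alpha}$ where $j\neq0$, scaling gives~\eqref{q1}.

It remains to estimate $|q'|/q$. We have $|q_l'|\leq Cq_l/w_m$ for $l=0,2$, and also for $l=1$ when $w\geq\ell$. When $w<\ell$ and $j\neq0$, we have $C_0BP/q\leq C_0w_m^{1-\alpha}/A\leq a/2$ for large $A$. Therefore
$$
C_0BP|q'|/q\leq CC_0BP\sigma-A\tfrac a2q_1'.
$$
The expression in the statement is thus at most
\begin{multline*}
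(CA-cA^2)m^{\alpha/2}w_m^{-1-\alpha}+(C_0-cA)jw^{-1-\alpha}\\
+ABP\sigma\Big(-c+\frac{CC_0}A+\frac{C_0A}B+C_0w^{2\alpha-1}\Big),
\end{multline*}
and each of the three terms is nonpositive. \qed

\section{Proof of the Main Results.}\label{proofs}

Let $\omega(\xi)=\xi-\xi^{1+\alpha/2}$ on an interval $[0,\xi_0]$ where $\omega'\geq1/2$, and let $\omega$ be constant beyond $\xi_0$.

\subsection{Proof of Theorem~\ref{teo1}.}
For $x,y\in\R^n$ and $h=x-y$ define
\begin{gather*}
\Theta(x,y)=\max\Big\{\int_{d(y)}^{d(x)}q(a_1(y),w)\,dw,\ \int_{d(x)}^{d(y)}q(a_2(x),w)\,dw\Big\}\geq0,\\
\Lambda=B\big(r^\gamma+P\omega(|h|)\big),\qquad\phi=\Theta+\Lambda.
\end{gather*}
We will choose $A$, then a number $\delta\leq\delta_0/2$, then $B$, all independent of $r$, so that
\begin{equation}\label{claim}
u(x)-v(y)\leq\phi(x,y)\quad\mbox{in }\bar\Omega\times\bar\Omega.
\end{equation}

This implies the theorem. Indeed, once $A$ and $B$ are fixed we have $q\leq CPw^{-\alpha}$ on $(0,1]$. So $\phi\leq C(r^\gamma+PE)$ with $E=|d(x)-d(y)|^{1-\alpha}+|h|$. Taking $r^{1-\alpha}=\min\{E,1\}$, or $r\to0$ if $E=0$, we obtain~\eqref{main}, and uniqueness follows. Perron's construction in~\cite[section 7.2]{Topp}, which uses neither convexity nor a condition on the drift at the boundary, provides a bounded subsolution $\bar w$ and a bounded supersolution $\underline w\leq\bar w$. By~\eqref{main} they agree in $\Omega$ with a function in $C^{0,\gamma}(\bar\Omega)$. By Lemma~\ref{test}$(iii)$ they are its envelopes, so this function is a solution.

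To prove~\eqref{claim}, suppose that $u(x)-v(y)-\phi(x,y)$ has a maximum $S>0$ at $(x_0,y_0)\in\bar\Omega^2$. Wherever this function is positive we have $|h|\leq C/B$, provided $B$ is large.

\medskip
\noindent
{\bf Step 1: Pairs with a point outside $\Omega$.}
Since $|\partial_a\Phi|\leq C|a|^{\theta-1}$, the function $\Phi$ is uniformly $\theta$-H\"older in $a$. Moreover, for $0\leq s\leq1$,
$$
\Phi(a,s)\leq C\int_0^sq_0(a,w)\,dw+j(a)+Cr^\gamma.
$$
This is clear if $s+\ell\leq r$. Otherwise $s+m\leq C(s+\ell)$, and it follows from $\int_0^sq_0\geq cs(s+m)^{\alpha/2-1}$ and $\ell(a_+)^{\alpha/2}\leq j(a)+Cr^\gamma$. By Proposition~\ref{upper} and~\eqref{Pprop}, for large $A$ and $B$,
\begin{equation}\label{ext}
u(x)\leq\Theta(x,y)+Cj(a_1(y))+\Lambda/2\quad\mbox{if }x\in\bar\Omega,\ y\notin\Omega,\ |h|\leq\xi_0.
\end{equation}
The symmetric bound holds for $-v(y)$ if $y\in\bar\Omega$ and $x\notin\Omega$.

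\medskip
\noindent
{\bf Step 2: Moving the maximum into $\Omega^2$.}
If $(x_0,y_0)\in\Omega^2$, put $(x,y)=(x_0,y_0)$. Otherwise let $(x,y)$ maximize over $\bar\Omega^2$ the function
\begin{multline*}
u(x)-v(y)-\phi(x,y)-|x-x_0|^2-|y-y_0|^2\\
+\epsilon\iota_1\log d(y)+\epsilon\iota_2\log d(x).
\end{multline*}
Here $\iota_1=1$ if $y_0\in\partial\Omega$ and $a_1(y_0)>0$, and otherwise $\iota_1=0$ and the term is absent. The number $\iota_2$ is defined in the same way from $x_0$ and $a_2$. The boundary values of $u$ and $v$ are limits from inside, and $\phi$ is continuous. Hence, as $\epsilon\to0$,
$$
(x,y)\to(x_0,y_0),\qquad e:=S-u(x)+v(y)+\phi(x,y)\to0.
$$

We claim that $x,y\in\Omega$ for small $\epsilon$. Suppose $y\in\partial\Omega$. Then $y_0\in\partial\Omega$ and $\iota_1=0$, so $j(a_1)=0$ near $y_0$. By~\eqref{ext}, $u(x)\leq\phi(x,y)$, and therefore $v(y)<0$. As a function of $y$, the first integral in $\Theta$ is locally Lipschitz, because $q_1$ is absent from it. The second one is negative if $x\in\Omega$, and it is Lipschitz for the same reason if $x\in\partial\Omega$. This contradicts Lemma~\ref{test}$(iii)$. The case $x\in\partial\Omega$ is symmetric.

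\medskip
\noindent
{\bf Step 3: The viscosity inequality.}
By symmetry we assume $t=d(y)\leq s=d(x)$, and we write $a=a_1(y)$. Lemma~\ref{test}$(ii)$ applies, and the left-hand side of~\eqref{two} is nonnegative. Every $(p,-p')\in\partial\phi(x,y)$ has the form
\begin{equation}\label{grad}
p=\xi Dd(x)+p_0,\qquad p'=\xi'Dd(y)+p_0+O\Big(\int_t^s|\partial_aq|\,dw\Big),
\end{equation}
with $|p_0|\leq BP$. If $s>t$, then $\xi=q(a,s)$ and $\xi'=q(a,t)$. If $s=t$, then $\xi=\xi'\in[-q(a_2(x),t),q(a,t)]$.

When $x+z,y+z\in\Omega$ we bound $\mathcal D(z)$ by maximality, and otherwise by Step 1 and~\eqref{qb}. In the absence of penalization this gives, for a.e. $z$,
\begin{equation}\label{D}
\begin{split}
\mathcal D(z)\leq{}&\Theta(x+z,y+z)-\Theta(x,y)\\
&+C(j(a)+P\zz)\one_{\M_+}+C\one_{\M_-}-\tfrac12\Lambda\one_{\{y+z\notin\Omega\}}.
\end{split}
\end{equation}

Now consider the penalized case, in which $t\to0$. In this paragraph $A,B,r$ are fixed, and $O(1)$ and $o(\cdot)$ refer to $\epsilon\to0$. We must add to~\eqref{D} a term that is at most $e$, and at most $C(1+\epsilon/t)|z|$ for $|z|\leq t/2$. Its integral is $o(t^{-\alpha})$. In~\eqref{grad}, the quadratic terms add $O(1)$. The logarithms increase $\xi'$, only if $a_1(y)>0$, and decrease $\xi$, only if $a_2(x)>0$. By~\eqref{H1}, the difference $H(y,p')-H(x,p)$ increases by at most
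$$
(a_1(x))_-\,\xi_++(a_2(y))_-\,\xi'_-+O(1).
$$
If $a_1(y)\leq0$, then $\xi_+=O(1)$. Otherwise $(a_1(x))_-\leq C|h|$. The second product is treated in the same way. In total, the penalization adds at most $C|h|\bar q(t)+o(t^{-\alpha})$ to the right-hand side of~\eqref{two}.

\medskip
\noindent
{\bf Case I: $t\leq\delta/2$.}
For large $B$ we have $s\leq\delta$. By~\eqref{H1},~\eqref{H2},~\eqref{qb} and~\eqref{grad},
$$
H(y,p')-H(x,p)\leq\int_t^s\Big(aq'+CBP\frac{|q'|}q+C\bar q\,w_m^{\alpha-1}\Big)dw+C|h|\bar q(t).
$$
Parametrizing the integrals in $\Theta$ by $\tau$ and using~\eqref{Delta}, we have
\begin{align*}
\Theta(x+z,y+z)-\Theta(x,y)\leq{}&(s-t)\int_0^1[q(a_1(y+z),\rho_\tau(z))-q(a,\rho_\tau(0))]\,d\tau\\
&+C|h|\zz\int_0^1\bar q(\rho_\tau(z))\,d\tau.
\end{align*}
We integrate~\eqref{D} by means of Lemma~\ref{qfreeze},~\eqref{weight} and Lemma~\ref{cross}, and substitute $w=\rho_\tau(0)$. Since $\nu(\Omega^c-y)\geq ct^{-\alpha}$, inequality~\eqref{two} becomes
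\begin{align*}
0\leq{}&\int_t^s\Big[k\J[q]+aq'+C_0\Big(BP\frac{|q'|}q+\bar q\,w_m^{\alpha-1}+j(a)w^{-1-\alpha}\Big)\Big]dw\\
&+C|h|\bar q(t)-c\Lambda t^{-\alpha}+o(t^{-\alpha}).
\end{align*}
Here $k=k(\rho_\tau)$, the constant $C_0$ is independent of $A,B,r$, and the last term appears only in the penalized case. By Proposition~\ref{qsuper} the integral is nonpositive if $A$, $1/\delta$ and $B/A$ are large. Moreover,
$$
|h|\bar q(t)\leq2\big(A^2/B+A\delta^{2\alpha-1}\big)\Lambda t^{-\alpha},\qquad\Lambda\geq Br^\gamma.
$$
Fixing $A$, then $\delta$ small, and then taking $B$ large, we reach a contradiction.

\medskip
\noindent
{\bf Case II: $t>\delta/2$.}
There is no penalization here, and constants may now depend on $A$ and $\delta$. For $w\geq\delta/4$, the function $q$ and its first derivatives are bounded by $CBP$. So~\eqref{grad} gives $H(y,p')-H(x,p)\leq CBP|h|$.

The increment of $\Theta$ in~\eqref{D} is at most $CBP|h||z|$ for $|z|\leq\delta/4$. For larger $z$ it is at most $C|h|\int_0^1\bar q(\rho_\tau(z))d\tau$, whose integral is at most $CBP|h|$ by the coarea formula. Together with Lemma~\ref{cross}, this shows that
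$$
\mathcal D\leq G-\tfrac12\Lambda\one_{\{y+z\notin\Omega\}},\qquad G\geq0,\qquad\int G\,d\nu\leq CBP|h|.
$$
If $h=0$, this already contradicts~\eqref{two}.

If $h\neq0$ we use the concavity of $\omega$. This is the Ishii--Lions method~\cite{IL},~\cite{BCCI},~\cite{Zhao}, with a pairing of jumps like the one in~\cite{LW}. Let $U=B_{|h|/4}(2h)$. Since $y+h=x$, regrouping the terms gives, for $z\in U$,
\begin{equation}\label{swap}
\mathcal D(z)+\mathcal D(z+h)\leq\phi(x+z,x+z)+\phi(x+z+h,y+z)-2\phi(x,y).
\end{equation}
We have $\Theta(x+z+h,y+z)=2\Theta(x,y)+O(BP|h|^2)$ and $\omega(2|h|)-2\omega(|h|)=-c|h|^{1+\alpha/2}$. So the right-hand side of~\eqref{swap} is at most $-cBP|h|^{1+\alpha/2}$. On the disjoint balls $U$ and $U+h$ we have $\nu\geq c|h|^{-n-\alpha}dz$. We use~\eqref{swap} for this part of $\nu$, and $\mathcal D\leq G$ for the rest. Then~\eqref{two} yields
$$
0\leq CBP|h|-cBP|h|^{1-\alpha/2}.
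$$
Since $|h|\leq C/B$, this is false for large $B$. This proves~\eqref{claim}. \qed

\subsection{Proof of Theorem~\ref{teo2} and Corollary~\ref{cor}.}
The first assertion of the theorem is Proposition~\ref{upper}. Under~\eqref{P}, zero is a subsolution, so $u\geq0$ by~\eqref{main}. Also $H\leq\HH$, so Proposition~\ref{hopf} gives the lower bound.

If $a_1(x_0)=0$ with $x_0\in\partial\Omega$, then $\Phi(a_1,d)$ is comparable to $d^{\alpha/2}$ along the normal at $x_0$. This gives part $(ii)$ of the corollary.

For part $(i)$, assume by symmetry that $u(x_0)>0$ with $x_0\in\partial\Omega$. For large $N$, let $x$ maximize $u-Nd$ in $\bar\Omega$. Then $u(x)\geq u(x_0)$, and $0<t=d(x)\leq C/N$ by Lemma~\ref{test}$(iii)$. We have $\I[u](x)\leq CN-cu(x_0)t^{-\alpha}$, so Lemma~\ref{test}$(i)$ gives $N\geq ct^{-\alpha}$. If $\hat x$ is the boundary point nearest to $x$, maximality gives
$$
u(x)-u(\hat x)\geq Nt\geq c|x-\hat x|^{1-\alpha}.
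$$
We conclude by letting $N\to\infty$. \qed

\subsection{Proof of Theorem~\ref{teo3}.}
By~\eqref{G} there is a smooth positive function $\kappa$ on $\bar\Omega$ that equals $-b\cdot Da$ near $\mathcal G$. We set
$$
\zeta=(a^2+2\kappa d)^{1/2},\qquad T=a+\zeta.
$$
The function $\zeta$ is the analogue of the kinetic distance used in~\cite{GKTT}. Both $\zeta$ and $T$ belong to $C^{0,1/2}(\bar\Omega)$, and $T$ is comparable to $a+\sqrt{a^2+d}$. We have $b\cdot Da+\kappa=O(\zeta)$, $d=O(T\zeta)$ and $\zeta\,b\cdot D\zeta=a(b\cdot Da+\kappa)+d\,b\cdot D\kappa$. Hence
\begin{equation}\label{kin}
b\cdot D\zeta=O(\zeta),\qquad b\cdot DT=-\kappa+O(T).
\end{equation}

\noindent
{\bf Step 1: $u\leq CT$ and $v\geq-CT$.}
Let $T_r$ be defined as $T$, with $d+r$ in place of $d$. It is smooth in $\bar\Omega$ and satisfies the above estimates uniformly in $r$. A positive maximum of $u-NT_r$ lies in $\Omega$, at a point where $T_r\leq C/N$. There $H\geq cN-C$ by~\eqref{kin}, whereas
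$$
\I[u]\leq C\int\min\{N|z|^{1/2},1\}\,d\nu\leq CN^{2\alpha}.
$$
Since $2\alpha<1$, this is impossible for large $N$. We let $r\to0$ and argue symmetrically for $v$.

\medskip
\noindent
{\bf Step 2: A bounded weight.}
Let $\beta=1/2-\alpha$ and $W=a\zeta^{-1}(N\zeta^{2\beta}-d^\beta)$ with $N$ large. By~\eqref{kin},
$$
b\cdot DW=-\kappa\zeta^{-1}(N\zeta^{2\beta}-d^\beta)-\beta a^2\zeta^{-1}d^{\beta-1}+O(1)\leq-c\,\zeta d^{\beta-1}+C.
$$
For the inequality, use the second term when $a^2\geq\zeta^2/2$ and the first one otherwise. Moreover $|DW|\leq Cd^{\beta-1}$, so $W\in C^{0,\beta}(\bar\Omega)$ and the integral below is $o(d^{-\alpha})$ as $d\to0$. Since $\zeta d^{\beta-1}\geq cd^{-\alpha}$, we get in $\Omega$
\begin{equation}\label{W}
b\cdot DW(x)+\int_{\Omega-x}|W(x+z)-W(x)|\,\nu(dz)\leq-c\,\zeta d^{\beta-1}+C.
\end{equation}

\noindent
{\bf Step 3: The H\"older estimate.}
For $r\in(0,1]$ we now set
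$$
\Lambda=B\big(r+\omega(|h|)/r\big),\qquad\phi=\Lambda\,\big(1+\eta W(x)+\eta W(y)\big),
$$
with $\eta$ so small that $\Lambda/2\leq\phi\leq2\Lambda$. It suffices to prove~\eqref{claim} for this $\phi$, with $\eta$ and $B$ independent of $r$. Indeed, optimizing in $r$ then gives $u(x)-v(y)\leq C|h|^{1/2}$, and existence and uniqueness follow as before.

Suppose there is a positive maximum, at $(x_0,y_0)$. Near it $|h|\leq C/B$ and $\Lambda\geq B|h|^{1/2}$. If $T$ vanished at $x_0$ or $y_0$, Step 1 would give $u(x_0)-v(y_0)\leq C|h|^{1/2}\leq\phi$. So $a>0$ at each of these two points that lies on $\partial\Omega$. The penalization in the proof of Theorem~\ref{teo1} therefore gives a maximum point $(x,y)\in\Omega^2$, say with $t=d(y)\leq d(x)$. The logarithms have the favorable sign in the drift term, so the penalization costs $o(t^{-\alpha})$.

If $x+z,y+z\in\Omega$, we bound $\mathcal D(z)$ by the increment of $\phi$. For almost all other $z$, Step 1 gives, with $\M=\M_+\cup\M_-$,
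$$
\mathcal D(z)\leq-\Lambda/2+C\big(\zeta(y)+\zz+|h|^{1/2}\big)\one_\M\leq-\Lambda/4+C(\zeta(y)+\zz)\one_\M.
$$
By Lemma~\ref{cross}, $\int_\M\zz\,d\nu\leq C|h|t^{-\alpha}$ and
$$
\nu(\M)\leq C\min\{t^{-\alpha},|h|t^{-1-\alpha}\}\leq C|h|^{1/2}t^{\beta-1}.
$$
Thus~\eqref{two} and~\eqref{W} give
$$
0\leq\frac{CB|h|}r+C\eta\Lambda+\big(C|h|^{1/2}-c\eta\Lambda\big)\zeta(y)t^{\beta-1}-c\Lambda t^{-\alpha}+o(t^{-\alpha}).
$$
For $\eta$ small and then $B$ large, this reduces to $0\leq CB|h|/r-c\Lambda t^{-\alpha}$. That is false if $h=0$, or if $t$ is smaller than a fixed constant.

In the remaining case there is no penalization and we argue as in Case II above. The right-hand side of~\eqref{swap} is now at most $-cB|h|^{1+\alpha/2}/r+C\Lambda|h|$. We obtain
$$
0\leq\frac Br\big(C|h|-c|h|^{1-\alpha/2}\big)+\Lambda\big(C|h|^{1-\alpha}-c\big),
$$
which is false for large $B$.

\medskip
\noindent
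{\bf Step 4: The lower bound.}
Under~\eqref{P} we have $u>0$ in $\Omega$, as before. Let $\psi$ be continuous, zero outside $\Omega$ and locally Lipschitz on $\{\psi>0\}$. Suppose that $0\leq\psi\leq C$, and that $\I[\psi]+b\cdot p\geq-C$ on $\{\psi>0\}$ for all $p\in\partial\psi$. Then $u\geq\eta\psi$ for small $\eta$. Indeed, at a negative minimum of $u-\eta\psi$, a fixed interior ball gives $\I[u-\eta\psi]\geq c$, and Lemma~\ref{test} gives $c\leq C\eta$.

The function $\psi=\zeta-|a|$, extended by zero, belongs to $C^{0,1/2}(\R^n)$ and is admissible by~\eqref{kin}. The function $\psi=a_+F_\epsilon(d/a^2)$ is admissible too, uniformly in $\epsilon$. To see this, note that it is uniformly Lipschitz in the variable $a$, since $0\leq\xi F'\leq F_\epsilon(\xi)$. So by~\eqref{conc}, with $\xi=d/a^2$,
$$
\I[\psi]+b\cdot p\geq F'-Ca^{1-2\alpha}F_\epsilon(\xi)\xi^{-\alpha}-C,
$$
which is bounded below by~\eqref{F} if $\tau$ is small. (Neither~\eqref{conc} nor~\eqref{F} requires $\alpha>1/2$.) Letting $\epsilon\to0$ we get $u\geq ca_+$. Since $T=(\zeta-|a|)+2a_+$, we conclude that $u\geq cT$. Finally, $T$ is comparable to $d^{1/2}$ along the normal at any point of $\mathcal G$. \qed

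\section{Remarks and Comments.}\label{remarks}

The restriction $\alpha>1/2$ in Theorem~\ref{teo1} cannot be removed. Take $\Omega=B_3(-e_n)\setminus\bar B_1(-e_n)$ and $b=Ne_1$ with $N$ large. Let $\mathbb U$ be the mean exit time of $x+Nte_1+Z_t$. By dynamic programming, its semicontinuous envelopes are a subsolution and a supersolution for $f=1$, $\lambda=0$, $\varphi=0$. It tends to zero at the outflow points, and these accumulate at the origin.

Start instead from $\epsilon^2e_n$. For $t\leq1/N$ the straight path stays at distance at least $c(\epsilon+Nt)^2$ from $\partial\Omega$. On the time interval where $\epsilon+Nt\in[2^l\epsilon,2^{l+1}\epsilon]$, the oscillation of $Z$ exceeds a small multiple of $(2^l\epsilon)^2$ with probability at most $C(2^l\epsilon)^{1-2\alpha}/N$. By independence,
$$
\mathbb U(\epsilon^2e_n)\geq\frac1N\prod_{l\geq0,\ 2^l\epsilon\leq2}\Big(1-\frac{C(2^l\epsilon)^{1-2\alpha}}N\Big).
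$$
For $\alpha<1/2$ the product is bounded below, so~\eqref{G} cannot be dropped from Theorem~\ref{teo3}. For $\alpha=1/2$ it is at least $c\epsilon^{C/N}$, so no H\"older exponent independent of the drift is possible.

We have not determined the drift-dependent exponent at $\alpha=1/2$, nor a version of Theorem~\ref{teo3} for nonlinear $H$. The general kernels of~\cite{Topp} are not covered either, since the value $\alpha/2$ enters through~\eqref{power}.

\section{Appendix.}

\subsection{Proof of Lemma~\ref{proj}.}
The set $\{|\rho|\geq\delta_0\}$ lies outside $B_{\delta_0/2}$, which gives the first assertion. After a rotation, $D\rho(0)=\varsigma e_n$ with $\varsigma\in[1/2,1]$. On a ball $B_{R_0}$ of uniform radius, the map
$$
z\mapsto\hat z=\big(z',(\rho(z)-t)/\varsigma\big)
$$
is a diffeomorphism with differential $\mathrm{Id}+O(|z|)$, and its image contains $B_{R_0/2}$. It carries $\nu$ to $(1+O(|\hat z|))\nu(d\hat z)$. For $0\leq\mu\leq1$,
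$$
\int_{\R^{n-1}}|\hat z|^{\mu-n-\alpha}d\hat z'=C(\mu)\,|\hat z_n|^{\mu-1-\alpha},
$$
and the region $|\hat z|\geq R_0/2$ contributes $O(1)$ to this integral. Since $w-t=\varsigma\hat z_n$, the restrictions of the two measures to $B_{R_0}$ have images of the stated form, with $k=C_{n,\alpha}C(0)\varsigma^\alpha$.

Outside $B_{R_0}$ both measures have bounded density. On $\{|\rho|\leq\delta_0\}$ we have $|D\rho|\geq1/2$, and the level sets of $\rho$ there have uniformly bounded area. By the coarea formula this part contributes $O(1)$ to both densities. \qed

\end{document}
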